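\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\pN}{p_{N,N}^{P_m}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Probability of a real spectrum for Gaussian matrix products from the Gram--Schmidt procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pN$ be the probability that a product $P_m$ of $m$ independent $N\times N$ standard real Gaussian matrices has only real eigenvalues. Forrester expressed $\pN$ as a determinant of Meijer $G$-functions, and found its limiting behaviour for large $N$ and for large $m$. We give short, self-contained proofs of all three results. Comparing the Schur and Gram--Schmidt factorizations of the single matrix $P_m$ reduces the problem to independent scalar variables $\xi_1,\dots,\xi_N$, with $\xi_n$ a product of $m$ chi variables with $n$ degrees of freedom. The determinant then appears as $\det[\Pr(\xi_{2j-1}<\xi_{2k})]$, and its convergence to $1$ as $m\to\infty$ is the law of large numbers. The large $N$ form follows from Jensen's inequality and a product of Chebyshev polynomials.
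\end{abstract}

\section{Introduction}

The spectrum of a real random matrix can be entirely real with positive probability. For an $N\times N$ matrix of independent standard Gaussians, Edelman \cite{Ed97} found this probability to be $2^{-N(N-1)/4}$. Lakshminarayan \cite{La13} was led by a question on entanglement to the corresponding probability $\pN$ for the product
\[
P_m=X_mX_{m-1}\cdots X_1
\]
of $m$ independent such matrices, and observed numerically that it rises towards $1$ with $m$.

The problem was solved by Forrester \cite{Fo14}. His formula involves the Meijer $G$-functions
\begin{align}\label{G}
G_{j,k}&:=G_{m+1,m+1}^{m+1,m}\Big(1\,\Big|\,{5/2-j,\dots,5/2-j,\,2\atop 1,\,1+k,\dots,1+k}\Big)\nonumber\\
&\phantom{:}=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\big(\Gamma(j-\tfrac12-u)\Gamma(k+u)\big)^m\,\frac{du}{u},\qquad 0<c<j-\tfrac12 .
\end{align}
The second line is the defining Mellin--Barnes integral, with its variable $s$ replaced by $1-u$. Put $N'=\lceil N/2\rceil$, and let $A$ be the $N'\times N'$ matrix $[G_{j,k}]$, except that for $N$ odd the last column is replaced by $[\Gamma(j-\frac12)^m]_{j=1,\dots,N'}$. The main result of \cite{Fo14} is that, for all $m,N\ge1$,
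\begin{equation}\label{I}
\pN=\Big(\prod_{n=1}^N\frac1{\Gamma(n/2)}\Big)^m\det A .
\end{equation}
It is accompanied by two limit laws. For fixed $m$,
\begin{equation}\label{II}
\lim_{N\to\infty}\frac{\log\pN}{N^2}=\log b_m,\qquad
b_m=\frac1{\sqrt2}\Big(\frac{\Gamma(1/m+1)\Gamma(1/2)}{\Gamma(1/m+1/2)}\Big)^{m/4},
\end{equation}
and for fixed $N$,
\begin{equation}\label{III}
\lim_{m\to\infty}\pN=1 .
\end{equation}

The derivation of (\ref{I}) in \cite{Fo14} triangularizes all $m$ factors simultaneously by the generalized Schur decomposition, with the Jacobian taken from \cite{ARRS16}. The resulting eigenvalue integral is converted to a Pfaffian, the Pfaffian to a determinant, and the entries are found by integrating products of Meijer $G$-functions. The limit (\ref{II}) is deduced from the large argument form of these functions, a limit theorem for log-gases \cite{PS11}, and the equilibrium measure of the Freud weight \cite{ST97}.

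The generalized Schur decomposition and Pfaffians are also the basis of the later extensions of (\ref{I}) to a prescribed number of real eigenvalues \cite{FI16} and to truncated orthogonal matrices \cite{FK18}. Reddy \cite{Re19} extended (\ref{III}) to isotropic matrices, using the theorem that the Lyapunov exponents are distinct. The arithmetic form of $G_{j,k}$ at $m=2$, which is a conjecture in \cite{Fo14}, was taken up by Kumar \cite{Ku15} and will not concern us.

Our aim here is to prove (\ref{I}), (\ref{II}) and (\ref{III}) without any of these tools. We change variables only in the single matrix $P_m$, and do so in two ways, so that no normalization constant has to be computed. The outcome is the scalar formula (\ref{key}), from which each of the three results is deduced directly.

Several ingredients are known. The two Jacobians are classical \cite{Mu82,Ed97}, and we rederive them together. The use of the Gram--Schmidt procedure on a Gaussian product goes back to Newman \cite{Ne86}. The closest precedents we know for Proposition \ref{P1} are the work of Kieburg and K\"osters \cite{KK16,KK19}, who relate the eigenvalues of bi-unitarily invariant complex matrices to their triangular factors through the Harish transform, and the integration over invariant flags and subspaces in \cite{DS03,ACSS22}. The average over signs in Proposition \ref{P3} is the one used by Bornemann and La Croix \cite{BL15} for the singular values of the GOE. The sources of the ideas used for large $N$ are given in Section \ref{S3}.

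\section{Real spectra of Gaussian matrix products}

\subsection{The determinant formula}

We write $\langle\cdot\rangle$ for an average and $\one$ for an indicator. Throughout, $\epsilon_1,\epsilon_2,\dots$ are independent uniform signs, independent of everything else. For an invertible matrix $X$, let $r_j$ be the distance of column $j$ from the span of columns $j+1,\dots,N$. The Gram--Schmidt procedure, run from the last column to the first, gives $X=QL$ with $Q$ orthogonal and $L$ lower triangular. There are exactly $2^N$ such factorizations, one for each choice of signs in the diagonal $(\pm r_1,\dots,\pm r_N)$ of $L$.

\begin{prop}\label{P1}
Let the real $N\times N$ random matrix $X$ have a density $f$ such that $f(XQ)=f(X)$ for all orthogonal $Q$. Then
\begin{equation}\label{gen}
\Pr(\text{all eigenvalues of $X$ are real})=
\Big\langle \one_{r_1<\cdots<r_N}\prod_{j<k}\Big(1-\frac{\epsilon_jr_j}{\epsilon_kr_k}\Big)\Big\rangle .
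\end{equation}
\end{prop}

\noindent Proof. \quad
Let $Q$ range over $O(N)$, and $L$ over the invertible lower triangular matrices, with diagonal $x_1,\dots,x_N$. Consider the two maps $X=QLQ^{-\delta}$, $\delta=0,1$. With $\Omega=Q^{-1}dQ$, which is antisymmetric,
\[
Q^{-1}\,dX\,Q^{\delta}=dL+\Omega L-\delta L\Omega .
\]
The $(j,k)$ entry on the right is $dL_{jk}$ plus terms in $\Omega$ if $j\ge k$. If $j<k$ it is
\[
(x_k-\delta x_j)\Omega_{jk}+\sum_{i>k}\Omega_{ji}L_{ik}-\delta\sum_{i<j}L_{ji}\Omega_{ik},
\]
where the sums involve only entries of $\Omega$ further above the diagonal than $\Omega_{jk}$. The Jacobian matrix is therefore triangular in a suitable ordering, and
\begin{equation}\label{jac}
(dX)=\prod_{j<k}|x_k-\delta x_j|\,(dL)(dQ).
\end{equation}
Here $(dX)$ and $(dL)$ are Lebesgue measures, and $(dQ)=|\bigwedge_{j<k}\Omega_{jk}|$ is the same Haar measure in both cases.

Take $\delta=0$. By (\ref{jac}) and the count of factorizations above, for every measurable $h\ge0$,
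\begin{equation}\label{d0}
2^N\langle h(\epsilon_1r_1,\dots,\epsilon_Nr_N)\rangle=\iint f(QL)\,h(x_1,\dots,x_N)\prod_{j<k}|x_k|\,(dL)(dQ).
\end{equation}

Now take $\delta=1$. Matrices that are singular, or for which $X^2$ has a repeated eigenvalue, lie in the zero set of a nonzero polynomial and can be ignored. Any other matrix with real spectrum has exactly $2^N$ representations $QLQ^{-1}$ with $|x_1|<\cdots<|x_N|$. Indeed, the condition on $Q$ is that, for each $j$, its columns $j,\dots,N$ span the same space as the eigenvectors for $x_j,\dots,x_N$, and this fixes each column up to sign. A matrix with a non-real eigenvalue has no such representation. Hence
\begin{equation}\label{d1}
2^N\Pr(\text{all eigenvalues are real})=\iint f(QLQ^{-1})\,\one_{|x_1|<\cdots<|x_N|}\prod_{j<k}|x_k-x_j|\,(dL)(dQ).
\end{equation}
Since $f(QLQ^{-1})=f(QL)$, the right sides of (\ref{d0}) and (\ref{d1}) coincide for the nonnegative function $h=\one_{|x_1|<\cdots<|x_N|}\prod_{j<k}(1-x_j/x_k)$.
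\hfill$\square$

\medskip
Let $\chi_n$ denote the length of a standard Gaussian vector in $\mathbb R^n$. Let $\xi_1,\dots,\xi_N$ be independent, with $\xi_n$ a product of $m$ independent copies of $\chi_n$. The density of $\chi_n$ is proportional to $x^{n-1}e^{-x^2/2}$, and $x^{n-1}$ is multiplicative. So the density $\rho_n$ and the moments of $\xi_n$ satisfy
\begin{equation}\label{rho}
\rho_n(x)=\frac{x^{n-1}\rho_1(x)}{M_{n-1}},\qquad M_n:=\langle\xi_1^n\rangle,\qquad
\langle\xi_n^{2u}\rangle=\Big(\frac{2^u\,\Gamma(n/2+u)}{\Gamma(n/2)}\Big)^m ,
\end{equation}
the last for ${\rm Re}\,u>-n/2$.

\begin{prop}\label{P2}
We have
\begin{equation}\label{key}
\pN=\Big\langle \one_{\xi_1<\cdots<\xi_N}\prod_{j<k}\Big(1-\frac{\epsilon_j\xi_j}{\epsilon_k\xi_k}\Big)\Big\rangle .
\end{equation}
\end{prop}

\noindent Proof. \quad
Write $P_m=BX_1$, and let $\phi$ be the density of $X_1$. Then $P_m$ has the density $f(X)=\langle|\det B|^{-N}\phi(B^{-1}X)\rangle_B$, which satisfies the hypothesis of Proposition \ref{P1}. It remains to see that $(r_1,\dots,r_N)$ is distributed as $(\xi_1,\dots,\xi_N)$.

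For $m=1$, given the later columns, $r_j$ is the length of the projection of a standard Gaussian vector onto a subspace of dimension $j$. So the $r_j$ are independent copies of $\chi_j$. For $m>1$, write $P_{m-1}=QL$ with $L$ having positive diagonal. The matrix $X_mQ$ is standard Gaussian and independent of $P_{m-1}$. Factorizing it in the same way as $Q'L'$ gives $P_m=Q'(L'L)$. Diagonals of triangular matrices multiply, so the claim follows by induction.
\hfill$\square$

\begin{prop}\label{P3}
Set $\xi_{N+1}=\infty$. Then
\begin{equation}\label{det}
\pN=\det\big[\Pr(\xi_{2j-1}<\xi_{2k})\big]_{j,k=1,\dots,N'},
\end{equation}
and for $2k\le N$
\begin{equation}\label{entry}
\Pr(\xi_{2j-1}<\xi_{2k})=\frac{G_{j,k}}{\big(\Gamma(j-\frac12)\Gamma(k)\big)^m}.
\end{equation}
Consequently (\ref{I}) holds.
\end{prop}

\noindent Proof. \quad
In (\ref{key}) use the Vandermonde expansion
\[
\prod_{j<k}(1-z_j/z_k)=\sum_\sigma\sgn\sigma\prod_{k=1}^Nz_k^{\sigma(k)-k},\qquad z_k=\epsilon_k\xi_k,
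\]
where $\sigma$ runs over the permutations of $\{1,\dots,N\}$. The average over signs leaves only the $\sigma$ that preserve parity. By (\ref{rho}), $\prod_kx_k^{\sigma(k)-k}\rho_k(x_k)=\prod_k\rho_{\sigma(k)}(x_k)$. Integrating over $x_1<\cdots<x_N$ gives
\begin{equation}\label{sum}
\pN=\sum_{\sigma\ \text{preserving parity}}\sgn\sigma\,\Pr(\xi_{\sigma(1)}<\cdots<\xi_{\sigma(N)}).
\end{equation}

Now consider the random determinant $D=\det[\one_{\xi_{2j-1}<\xi_{2k}}]_{j,k=1,\dots,N'}$. Each term in its expansion is a product of independent indicators, so $\langle D\rangle$ is the right side of (\ref{det}). On the other hand, let $\sigma$ be the parity preserving permutation that sorts the $\xi$'s of odd index, and separately those of even index, into increasing order. Reordering the rows and columns accordingly multiplies $D$ by $\sgn\sigma$. Column $k$ then consists of $c_k$ ones followed by zeros, where $0\le c_1\le\cdots\le c_{N'}\le N'$. There is a zero column or a repeated column unless $c_k=k$ for every $k$. That case occurs precisely when $\xi_{\sigma(1)}<\cdots<\xi_{\sigma(N)}$, and the matrix is then unit upper triangular. No other parity preserving permutation can satisfy this chain of inequalities. Thus $\langle D\rangle$ is also the right side of (\ref{sum}), which proves (\ref{det}).

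For (\ref{entry}) put $W=(\xi_{2k}/\xi_{2j-1})^2$. The continuous function $z\mapsto\Pr(W>z)$ has Mellin transform $\langle W^u\rangle/u$ for $0<{\rm Re}\,u<j-\frac12$, and by (\ref{rho})
\[
\langle W^u\rangle=\Big(\frac{\Gamma(j-\frac12-u)\Gamma(k+u)}{\Gamma(j-\frac12)\Gamma(k)}\Big)^m .
\]
This decays exponentially on vertical lines. Mellin inversion at $z=1$, compared with (\ref{G}), is (\ref{entry}).

Finally, multiply row $j$ of (\ref{det}) by $\Gamma(j-\frac12)^m$, and each column $k\le N/2$ by $\Gamma(k)^m$. For $N$ odd the last column of (\ref{det}) consists of ones, so for either parity the resulting matrix is $A$. The product of the multipliers is $\prod_{n=1}^N\Gamma(n/2)^m$, and (\ref{I}) follows.
\hfill$\square$

\subsection{Some evaluations}

The smallest cases of (\ref{det}) read
\[
p_{2,2}^{P_m}=\Pr(\xi_1<\xi_2),\qquad p_{3,3}^{P_m}=\Pr(\xi_1<\xi_2)-\Pr(\xi_3<\xi_2).
\]
Since $\Pr(\chi_2>x)=e^{-x^2/2}$, independent variables $\chi_n,\chi_2$ satisfy $\Pr(\chi_n/\chi_2<\tan\theta)=\sin^n\theta$. For $m=1$ the choice $\theta=\pi/4$ gives $p_{2,2}^{P_1}=2^{-1/2}$ and $p_{3,3}^{P_1}=2^{-3/2}$, as in \cite{Ed97}. For $m=2$ and $n=1,3$, the event $\xi_n<\xi_2$ says that two independent angles with distribution function $\sin^n\theta$ have sum below $\pi/2$. Its probability is $\int_0^{\pi/2}\cos^n\theta\,d(\sin^n\theta)$, which equals $\pi/4$ and $3\pi/32$ respectively. Hence $p_{2,2}^{P_2}=\pi/4$ and $p_{3,3}^{P_2}=5\pi/32$, in agreement with \cite{La13,Fo14,Ku15}.

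\subsection{Leading large $N$ behaviour of $\pN$}\label{S3}

Let $\lambda,\lambda_1,\lambda_2,\dots$ be independent, each distributed as a product $g_1\cdots g_m$ of independent standard Gaussians. By (\ref{rho}), the law of $\epsilon_k\xi_k$ is that of $\lambda$ reweighted by $|x|^{k-1}/M_{k-1}$. These weights clear the denominators in (\ref{key}). Removing the ordering by symmetry, we obtain the eigenvalue integral of \cite{Fo14} in the form
\begin{equation}\label{Z}
\pN=\frac{Z_N}{N!\,M_0M_1\cdots M_{N-1}},\qquad Z_N:=\Big\langle\prod_{1\le j<k\le N}|\lambda_k-\lambda_j|\Big\rangle .
\end{equation}
We reduce this to a problem in one variable, following Fekete's comparison of the transfinite diameter with the Chebyshev constant \cite{Fe23}. Define
\[
\mu_n=\inf\big\{\langle|q(\lambda)|\rangle:\ q\ \text{a real monic polynomial of degree}\ n\big\}.
\]

\begin{prop}\label{P4}
We have
\begin{equation}\label{sand}
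\frac1{N!}\prod_{n=0}^{N-1}\frac{\mu_n}{M_n}\le\pN\le\prod_{n=0}^{N-1}\frac{\mu_n}{M_n}.
\end{equation}
\end{prop}

\noindent Proof. \quad
Averaging first over $\lambda_{n+1}$ shows that $Z_{n+1}\ge\mu_nZ_n$. Since $Z_1=\mu_0=1$, this gives the lower bound. For any monic polynomials $q_n$ of degree $n$, the Vandermonde product equals $\det[q_{j-1}(\lambda_k)]$. Expanding the determinant gives $Z_N\le N!\prod_{n<N}\langle|q_n(\lambda)|\rangle$, and so the upper bound.
\hfill$\square$

\medskip
For the exact Freud weight, the analogue of the next proposition is due to Mhaskar and Saff \cite{MS84} (see also Rakhmanov \cite{Ra84}). We prove what we need directly. The lower bound is the averaging against the arcsine law that underlies their work. The polynomial used for the upper bound is suggested by the fact that the Ullman distribution is a mixture of arcsine laws \cite{ST97}.

\begin{prop}\label{P5}
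For fixed $m$ we have $(\mu_n/M_n)^{1/n}\to b_m^2$ as $n\to\infty$. Consequently (\ref{II}) holds.
\end{prop}

\noindent Proof. \quad
Put
\[
V(x)=\frac m2|x|^{2/m},\qquad
\kappa=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^{2/m}d\theta=\frac{\Gamma(1/m+1/2)}{\Gamma(1/2)\Gamma(1/m+1)},\qquad
\tau_n=\Big(\frac ne\Big)^{m/2},
\]
so that $b_m^2=\frac12\kappa^{-m/2}$. Stirling's formula in (\ref{rho}) gives $M_n^{1/n}\sim\tau_n$. We must therefore show that $\mu_n^{1/n}/\tau_n\to b_m^2$.

With $R^2=g_1^2+\cdots+g_m^2$, write
\[
\lambda=SY,\qquad Y=\sgn(\lambda)\,(R^2/m)^{m/2}.
\]
The factor $S$ is a function of the ratios $|g_i|/R$, so it is independent of $Y$. By the arithmetic--geometric mean inequality $0<S\le1$, and $1$ belongs to the support of $S$, whence $\langle S^n\rangle^{1/n}\to1$. Moreover $V(Y)=R^2/2$ and $d|Y|\propto R^{m-1}dR$. So $Y$ has density exactly $Ce^{-V(y)}$ on $\mathbb R$, for a constant $C=C(m)$.

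\smallskip
\emph{Lower bound.} Let $q$ be monic of degree $n$, and let $a>0$. Then
\[
|a\sin\theta\;q(a\cos\theta)|=(a/2)^{n+1}|F(e^{i\theta})|,
\]
where $F(z)=(1-z^2)(2z/a)^nq\big(a(z+z^{-1})/2\big)$ is a polynomial with $F(0)=1$. By Jensen's formula, the mean of $\log|F|$ on the unit circle is nonnegative. Restricting to $|Y|\le a$ and using the convexity of the exponential,
\[
\langle|q(Y)|\rangle\ge\frac C2\Big(\frac a2\Big)^{n+1}\int_0^{2\pi}|F(e^{i\theta})|\,e^{-V(a\cos\theta)}d\theta
\ge C\pi\Big(\frac a2\Big)^{n+1}e^{-\kappa V(a)} .
\]
Choose $a=(n/\kappa)^{m/2}$, so that the right side is $\frac12C\pi a\,(b_m^2\tau_n)^n$. Given $S$, the bound applies to the monic polynomial $y\mapsto S^{-n}q(Sy)$. Hence $\mu_n\ge\frac12C\pi a\langle S^n\rangle(b_m^2\tau_n)^n$, and $\liminf\mu_n^{1/n}/\tau_n\ge b_m^2$.

\smallskip
\emph{Upper bound.} The Chebyshev polynomial $T_\ell$ has leading coefficient $2^{\ell-1}$. On the real line $|T_\ell(x)|\le e^{\ell H(x)}$, where $H(x)=\arccosh\max(1,|x|)$. Put $a(t)=(t/\kappa)^{m/2}$. For $y>0$, the inequality $H(x/a(t))>y$ is equivalent to $t<\kappa(|x|/\cosh y)^{2/m}$. Therefore
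\begin{equation}\label{H}
\int_0^\infty H\big(x/a(t)\big)\,dt=\kappa|x|^{2/m}\int_0^\infty\frac{dy}{(\cosh y)^{2/m}}=V(x),
\end{equation}
the last integral being the beta integral $\frac12B(\frac1m,\frac12)=m/(2\kappa)$.

Fix $\ell\ge1$ and set $a_i=a(i(\ell+1))$. The integrand on the left of (\ref{H}) is nonincreasing in $t$, so $(\ell+1)\sum_{i\ge1}H(x/a_i)\le V(x)$. Write $n=K\ell+\nu$ with $0\le\nu<\ell$, and take the monic polynomial
\[
q(x)=x^\nu\prod_{i=1}^K2\Big(\frac{a_i}2\Big)^\ell T_\ell\Big(\frac x{a_i}\Big).
\]
As $|\lambda|\le|Y|$, we get
\[
\mu_n\le\langle|q(\lambda)|\rangle\le2^{K-K\ell}(a_1\cdots a_K)^\ell\,\big\langle|Y|^\nu e^{\ell V(Y)/(\ell+1)}\big\rangle .
\]
The final average is finite, and takes at most $\ell$ values as $n$ varies. Also $a_1\cdots a_K=\big(K!\,(\ell+1)^K\kappa^{-K}\big)^{m/2}$, so Stirling's formula gives
\[
\limsup_{n\to\infty}\mu_n^{1/n}/\tau_n\le2^{1/\ell}(1+1/\ell)^{m/2}\,b_m^2 .
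\]
Letting $\ell\to\infty$ proves the first assertion.

\smallskip
Thus $\log(\mu_n/M_n)=2n\log b_m+o(n)$. Summing over $n<N$ in (\ref{sand}), and using $\log N!=o(N^2)$, gives (\ref{II}).
\hfill$\square$

\medskip
The proof identifies $b_m^{-2}=2\kappa^{m/2}$ as the power mean of order $2/m$ of $|2\cos\theta|$. Power means decrease to the geometric mean, here equal to $1$, as the order decreases to zero. This explains the observation of \cite{Fo14} that $b_m$ increases to $1$, starting from $b_1=2^{-1/4}$ and $b_2=(\pi/4)^{1/2}$.

\subsection{The large $m$ limit of $\pN$}

It remains to prove (\ref{III}), together with the limit of the individual entries found in \cite{Fo14}.

\begin{prop}\label{P6}
As $m\to\infty$ with $j,k$ fixed, $G_{j,k}/\big(\Gamma(j-\frac12)\Gamma(k)\big)^m$ tends to $1$ for $j\le k$ and to $0$ for $j>k$. Consequently (\ref{III}) holds.
\end{prop}

\noindent Proof. \quad
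By the law of large numbers, $m^{-1}\log\xi_n\to\langle\log\chi_n\rangle$ in probability. This limit is finite, and it is strictly increasing in $n$ because $\chi_{n+1}^2$ is distributed as $\chi_n^2$ plus an independent $\chi_1^2$. So $\Pr(\xi_{2j-1}<\xi_{2k})\to\one_{j\le k}$, which by (\ref{entry}) is the first assertion. The matrix in (\ref{det}) therefore tends to a unit upper triangular matrix, and its determinant tends to $1$.
\hfill$\square$

\medskip
For $N=2$ the same representation gives the rate of convergence, for which the numerical evidence in \cite{Fo14} was inconclusive. Indeed $1-p_{2,2}^{P_m}$ is the probability that a sum of $m$ independent copies of $\log(\chi_1/\chi_2)$ is positive, where $\chi_1$ and $\chi_2$ are independent. The summands have negative mean, so by Cram\'er's theorem the $m$-th root of this probability tends to the minimum of their moment generating function:
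\[
\lim_{m\to\infty}\big(1-p_{2,2}^{P_m}\big)^{1/m}=\min_{0\le u<1}\frac{\Gamma(\frac12+u)\Gamma(1-u)}{\sqrt\pi}=\frac{\Gamma(3/4)^2}{\sqrt\pi}\approx0.847 .
\]
The minimum is at $u=\frac14$ because the function is log-convex and invariant under $u\mapsto\frac12-u$.

\end{document}
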